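\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\RHom}{{\rm RHom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\End}{{\rm End}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\TP}{{\rm TrPic}}
\newcommand{\SP}{{\rm StPic}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\HH}{{\rm HH}}
\newcommand{\Db}{\mathcal{D}^{\rm b}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
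\newcommand{\ot}{\otimes}
\newcommand{\td}{\widetilde}
\newcommand{\sh}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}

\begin{document}
\title{A derived Picard group with Kazhdan's property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a finite dimensional algebra whose derived Picard group is an arithmetic lattice of real rank two, up to a finite group and the shift. This derived Picard group has Kazhdan's property (T) and is not residually finite. The trivial extension of the algebra is a periodic symmetric algebra. We compute its stable Picard group and show that all its stable autoequivalences of Morita type lift to the derived category.
\end{abstract}

\section{Introduction}

The isomorphism classes of two-sided tilting complexes over an algebra $A$ form the derived Picard group $\TP(A)$. For selfinjective $A$ this group maps to the stable Picard group $\SP(A)$, the group of stable autoequivalences of Morita type. Both groups contain the connected algebraic group $\Out^0(A)$ as a normal subgroup. It is natural to ask what kind of discrete group remains after dividing by it.

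Most of the known answers come from braids and surfaces. Miyachi and Yekutieli treated hereditary algebras \cite{MY}. Lenzing and Meltzer treated canonical algebras, and found the braid group on three strands in the tubular case \cite{LM}. Rouquier and Zimmermann constructed braid group actions for Brauer tree algebras \cite{RZ}, and Volkov and Zvonareva expressed the derived Picard group of every selfinjective Nakayama algebra through braid groups of types $A$ and $\td A$ \cite{VZ}. Opper obtained mapping class groups for graded gentle algebras \cite{Opper}. The discrete groups in \cite{VZ} are virtually iterated extensions of free groups, so they have no infinite subgroup with Kazhdan's property (T). Moreover, each of them has a homomorphism to $\ZZ$ which does not vanish on the shift.

The purpose of this paper is to show that derived and stable Picard groups can be of an entirely different kind. We work over $\CC$. Put $\zeta=e^{2\pi i/3}$ and
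$$
U=\{f\in\GL_4(\ZZ[\zeta])\mid \bar f^{\,t}Jf=J\},\qquad
J=\begin{pmatrix}0&I_2\\-I_2&0\end{pmatrix},\qquad \Gamma=U/\sh{\zeta I_4}.
$$
Thus $U$ is an arithmetic lattice in the unitary group of signature $(2,2)$.

\begin{theorem*}
There is a finite dimensional algebra $\Lambda$ of finite global dimension, with $24$ simple modules, which has the following properties.

$1)$ There is an exact sequence
$$1\to \ZZ\times N\to\TP(\Lambda)\to\Gamma\to1,$$
where $\ZZ$ is generated by the shift and $N$ is a group of order $3^5$.

$2)$ The group $\TP(\Lambda)$ is finitely presented and has property {\rm(T)}. Some nonzero power of the shift lies in all its subgroups of finite index. In particular, it is neither residually finite nor linear.

$3)$ The trivial extension $A$ of $\Lambda$ is a periodic symmetric algebra. The group $\TP(\Lambda)$ embeds in $\TP(A)/\Out^0(A)$, and the map $\TP(A)\to\SP(A)$ is surjective. The group $\SP(A)/\Out^0(A)$ is an extension of $\Gamma$ by a normal subgroup of order $3^6$. It has property {\rm(T)} and is not virtually torsion-free.
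\end{theorem*}

To our knowledge, these are the first infinite derived or stable Picard groups of finite dimensional algebras shown to have property (T). Part 3 rests on a general result, Theorem \ref{triv}, which computes the stable Picard group of a trivial extension from the derived Picard group of the original algebra.

A tubular algebra is derived equivalent to the orbifold quotient of an elliptic curve by a cyclic group. Our algebra is a two-dimensional analogue: it is derived equivalent to the quotient of $E\times E$ by scalar multiplication with $\zeta$, where $E=\CC/\ZZ[\zeta]$. The proof combines several existing tools. Exceptional collections on such orbifolds come from the special McKay correspondence of Ishii and Ueda \cite{IU}; see also \cite{GR,GS}. The autoequivalences of abelian varieties were determined by Mukai and Orlov \cite{Mukai,Orlov}. Lifting autoequivalences to the canonical cover is an idea of Bridgeland and Maciocia \cite{BM}, developed in \cite{Ploog,CCR}. Transporting gradings along stable equivalences is Rouquier's method \cite{Rou}. The failure of residual finiteness is deduced from a theorem of Deligne \cite{Del}.

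We do not determine the kernel of $\TP(A)\to\SP(A)$, so the derived Picard group of the symmetric algebra $A$ is not computed completely. We also do not know whether ${\rm SL}_n(\ZZ)$ embeds in $\TP(B)/\Out^0(B)$ for large $n$ and some finite dimensional algebra $B$.

Section \ref{prel} lists the results that we quote. We construct $\Lambda$ in Section \ref{alg} and prove parts 1 and 2 of the theorem in Sections \ref{dpg} and \ref{shift}. Sections \ref{graded} and \ref{stable} deal with trivial extensions in general, and part 3 is proved in Section \ref{end}.

\section{Preliminaries}\label{prel}

\subsection{Derived and stable Picard groups}\label{pic}

Algebras are basic and finite dimensional over $\CC$. Modules are finite dimensional right modules, $D=\Hom_\CC(-,\CC)$, and tensor products of complexes are derived. We write $\Db(B)$ for the bounded derived category of an algebra $B$, and identify $\Out(B)$ with the group of invertible bimodules inside $\TP(B)$.

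We use the following facts from \cite{Rickard}. A tilting complex over $B$, together with an identification of its endomorphism algebra with $B$, comes from an element of $\TP(B)$. If $B$ has finite global dimension, then the class $S$ of $DB$ is a central element of $\TP(B)$, and it induces the Serre functor. Note also that an element of $\TP(B)$ is determined by the isomorphism class of its functor. Indeed, if the functor is isomorphic to the identity, then the element is given by an automorphism of $B$, and this automorphism is inner by naturality.

Let $A$ be a connected nonsimple selfinjective algebra. The group $\SP(A)$ consists of the bimodules which induce stable autoequivalences of Morita type, taken up to projective summands. The equivalence between the stable category and $\Db(A)$ modulo perfect complexes gives a homomorphism $\TP(A)\to\SP(A)$ \cite{Rickard}. We need two theorems.

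\begin{itemize}
\item[(L)] (Linckelmann \cite[Theorem 2.1]{Linck}.) Every element of $\SP(A)$ has a unique indecomposable nonprojective representative $M$. The functor $-\ot_AM$ takes simple modules to indecomposable nonprojective modules. If it takes simple modules to simple modules, then $M$ is an invertible bimodule. In particular, $\Out(A)$ embeds in $\SP(A)$.
\item[(R)] (Rouquier \cite[\S4]{Rou}.) The identity component $\Out^0(A)$ is normal in $\TP(A)$ and in $\SP(A)$. Conjugation by an element of either group is an automorphism of the algebraic group $\Out^0(A)$.
\end{itemize}

\subsection{Gradings}

Let $B$ be a $\ZZ$-graded algebra. An element $t\in\CC^*$ acts on $B$ by multiplying the component of degree $i$ by $t^i$. We write $\sh1$ for the grading shift. An indecomposable graded module stays indecomposable when the grading is forgotten, and two gradings on an indecomposable module differ, up to isomorphism, by a shift \cite{GG}. The next lemma is well known.

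\begin{Lemma}\label{gradable}
An indecomposable $B$-module $M$ admits a grading if and only if it is isomorphic to its twist by $t$ for every $t\in\CC^*$.
\end{Lemma}
\begin{proof}
Necessity is clear. For the converse, consider the algebraic group of pairs $(t,f)\in\CC^*\times\GL(M)$ such that $f(mb)=f(m)t(b)$ for all $m\in M$, $b\in B$. It maps onto $\CC^*$, and so does any of its maximal tori. Since $\End_B(M)$ is local, the kernel on such a torus is the group of scalars. This kernel is connected, so the surjection of tori splits. A splitting is a grading of $M$.
\end{proof}

\subsection{An abelian surface}\label{ab}

Let $E=\CC/\ZZ[\zeta]$ and $X=E\times E$. We identify $X$ with its dual $\widehat X$ by the product principal polarization. Then $\End(X)$ is the ring of $2\times2$ matrices over $\ZZ[\zeta]$, and the Rosati involution is the conjugate transpose. Hence Orlov's group of isometric automorphisms of $X\times\widehat X$ is the group $U$ of the introduction.

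By \cite{Orlov} there is an exact sequence
\begin{equation}\label{orlov}
1\to\ZZ\times X\times\widehat X\to\Aut\Db(X)\to U\to1.
\end{equation}
Here $\ZZ$ is generated by the shift, and $X\times\widehat X$ acts by translations and by tensoring with numerically trivial line bundles. The subgroup $X\times\widehat X$ is normal, and conjugation acts on it through the natural action of $U$. An automorphism $a\in\GL_2(\ZZ[\zeta])$ of $X$ maps to ${\rm diag}(a,(\bar a^t)^{-1})$. Tensoring with a line bundle maps to the block unipotent matrix built from the Hermitian matrix of that line bundle. The Fourier transform $\FF$ maps to $\pm J$.

We put $\td U=\Aut\Db(X)/(X\times\widehat X)$. This is a central extension of $U$ by $\ZZ$. For a divisor $C$ on $X$, let $t_C\in\td U$ be the class of $-\ot\OO(C)$; it depends only on the numerical class of $C$. Let $\Theta=0\times E+E\times0$. Mukai \cite[Theorem 3.13]{Mukai} proved that, modulo the central involution $(-1)^*$,
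\begin{equation}\label{mukai}
\FF^2=[-2],\qquad (t_\Theta\FF)^3=[-2].
\end{equation}

\subsection{Some groups}\label{groups}

Property (T) passes to quotients and is preserved by extensions. It is equivalent for a group and for a subgroup of finite index. Lattices in simple Lie groups of real rank at least two have it, and a discrete group with property (T) has finite abelianization. For all this see \cite[Chapter 1]{BHV}. The elements of determinant $1$ have finite index in $U$ and form an arithmetic lattice in ${\rm SU}(2,2)$. So $U$ is finitely presented and has property (T).

We also use the following results.
\begin{itemize}
\item[(S)] (Serre, see \cite[Theorem 1.7.11]{BHV}.) If a discrete group has finite abelianization and its quotient by a central subgroup has property (T), then the group has property (T).
\item[(D)] (Deligne \cite{Del}.) Let $\Delta$ be the preimage of $\Sp_4(\ZZ)$ in the universal cover of $\Sp_4(\mathbb{R})$. It is a central extension of $\Sp_4(\ZZ)$ by $\ZZ$, and the element $2\in\ZZ$ lies in every subgroup of finite index in $\Delta$.
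\item[(H)] $H^2(\Sp_4(\ZZ),\ZZ)\cong\ZZ\oplus\ZZ/2$. Indeed, the second rational cohomology is one-dimensional (see \cite{HT}), and the abelianization of $\Sp_4(\ZZ)$ is $\ZZ/2$.
\end{itemize}

\section{Main result}

Let $g$ be the multiplication by $\zeta$ on $X$, and let $G=\sh g$. The group $G$ has nine fixed points and acts freely elsewhere. It acts on the tangent space at each fixed point by one and the same faithful character $\theta$. Hence the canonical bundle of $X$, as an equivariant sheaf, is $\OO_X\ot\theta^{-2}=\OO_X\ot\theta$. The Serre functor of the equivariant derived category $\Db_G(X)$ is therefore
\begin{equation}\label{serre}
S=(-\ot\theta)[2].
\end{equation}

\begin{theorem}\label{main}
There is an algebra $\Lambda$ of finite global dimension with $24$ simple modules such that $\Db(\Lambda)\simeq\Db_G(X)$, and assertions $1)$, $2)$ and $3)$ of the theorem in the introduction hold for it.
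\end{theorem}

\subsection{The algebra $\Lambda$}\label{alg}

\begin{prop}\label{tilting}
The category $\Db_G(X)$ has a tilting object $T$ with $24$ pairwise nonisomorphic indecomposable summands. Its endomorphism algebra has finite global dimension.
\end{prop}
\begin{proof}
Let $\pi:\td X\to X$ be the blow-up of the nine fixed points, with exceptional curves $E_x$. The group $G$ fixes each $E_x$ pointwise and acts on its normal bundle $\mathcal N_x\cong\OO(-1)$ by $\theta$. The quotient $Y=\td X/G$ is the minimal resolution of $X/G$. Let $\rho:\td X\to Y$ be the projection, and let $C_x=\rho(E_x)$.

A holomorphic $1$-form or bicanonical form on $Y$ gives a $G$-invariant form on the complement of the fixed points in $X$, and this form extends to $X$. But $G$ acts on $H^0(X,\Omega^1_X)$ and on $H^0(X,\omega_X^{\ot2})$ by nontrivial scalars. So $Y$ is rational by Castelnuovo's criterion. Its second Betti number is $\dim H^2(X,\CC)^G+9=13$, and thus $K_0(Y)$ has rank $15$. By the theorem of Hille and Perling \cite{HP}, the surface $Y$ has a tilting bundle $V$ with quasi-hereditary endomorphism algebra. We take $V$ basic, so it has $15$ summands. After twisting $V$ by a sufficiently negative line bundle we have
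\begin{equation}\label{vanish}
\Ext^i_Y(V,\OO_{C_x}(-1))=H^i(C_x,V^\vee\ot\OO_{C_x}(-1))=0\quad(i\ne0)
\end{equation}
for every fixed point $x$.

Consider the functor $\Phi=R\pi_*\rho^*:\Db(Y)\to\Db_G(X)$. Its right adjoint is $\Phi^!=(\rho_*\pi^!(-))^G$. By Ishii and Ueda \cite[Proposition 1.1 and Theorem 1.4]{IU}, the functor $\Phi$ is fully faithful, and the right orthogonal to its image is generated by those skyscraper sheaves $\OO_x\ot\psi$ which it contains. Here $x$ is a fixed point and $\psi$ is a character of $G$. (These assertions are \'etale local on $X/G$, and the surface $\td X$ is the universal $G$-cluster over $Y$, so $\Phi$ is locally the functor considered in \cite{IU}.)

We compute $\Phi^!$ on the skyscraper sheaves. The complex $L\pi^*\OO_x$ has cohomology $\OO_{E_x}$ in degree $0$ and $\Omega^1_{E_x}\ot\mathcal N_x^\vee$ in degree $-1$. To get $\pi^!\OO_x$ we tensor with $\OO(E_x)$. So $\pi^!(\OO_x\ot\psi)$ has two cohomology sheaves. In degree $0$ it has $\OO_{E_x}(-1)$, on which $G$ acts by $\psi\theta$. In degree $-1$ it has $\Omega^1_{E_x}$, on which $G$ acts by $\psi$. Taking invariants, we obtain
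$$
\Phi^!(\OO_x)=\OO_{C_x}(-2)[1],\qquad \Phi^!(\OO_x\ot\theta)=0,\qquad\Phi^!(\OO_x\ot\theta^2)=\OO_{C_x}(-1).
$$
Hence the right orthogonal is generated by the nine objects $e_x=\OO_x\ot\theta$. They are mutually orthogonal, and they are exceptional because $\Ext^i(e_x,e_x)=(\bigwedge^iT_xX)^G$. By \eqref{serre},
$$
D\Hom(e_x,\Phi V[i])\cong\Hom(\Phi V,\OO_x\ot\theta^2[2-i])\cong\Ext^{2-i}_Y(V,\OO_{C_x}(-1)),
$$
and by \eqref{vanish} this is zero for $i\ne2$. Therefore
$$
T=\Phi V\oplus\bigoplus_x e_x[-2]
$$
is a tilting object. Its endomorphism algebra is a triangular matrix algebra with diagonal entries $\End(V)$ and $\CC^9$, so it has finite global dimension.
\end{proof}

From now on, except in Sections \ref{graded} and \ref{stable}, we put $\Lambda=\End(T)$.

The object $T^\vee\boxtimes T$ is tilting in $\Db_{G\times G}(X\times X)$. It identifies this category with the bounded derived category of $\Lambda$-bimodules, and it identifies convolution of kernels with the tensor product over $\Lambda$. So $\TP(\Lambda)$ is the group of invertible kernels in $\Db_{G\times G}(X\times X)$.

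The unit kernel is the sum of the structure sheaves of the graphs of the three elements of $G$, permuted transitively by $G\times G$. These graphs are distinct irreducible surfaces, so the endomorphism ring of the unit kernel is $\CC$. In other words, the centre of $\Lambda$ is $\CC$.

\subsection{The derived Picard group of $\Lambda$}\label{dpg}

Let $Z$ be the centralizer of $g$ in $\Aut\Db(X)$. Let $G$ act diagonally on $X\times X$, and let $\widehat Z$ be the group of isomorphism classes of those objects of $\Db_G(X\times X)$ whose underlying kernel is invertible. Denote by $\Ind$ and $\Res$ the induction and restriction between the diagonal subgroup and $G\times G$.

We use the following results of Ploog \cite{Ploog}. Since $H^2(G,\CC^*)=0$, forgetting the linearization gives an exact sequence
\begin{equation}\label{forget}
1\to\Hom(G,\CC^*)\to\widehat Z\to Z\to1.
\end{equation}
The functor $\Ind$ respects convolution, and so defines a homomorphism $\widehat Z\to\TP(\Lambda)$. Its kernel is a subgroup of order $3$, which maps isomorphically onto $G\subset Z$. We denote this subgroup by $G$ as well.

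\begin{Lemma}\label{lift}
The homomorphism $\widehat Z\to\TP(\Lambda)$ is surjective.
\end{Lemma}
\begin{proof}
Let $\PP$ be an invertible kernel, so that $\End(\PP)=\CC$. Since $\PP$ commutes with the Serre kernel, formula \eqref{serre} gives $\PP\cong\PP\ot\kappa$, where $\kappa=\theta^{-1}\boxtimes\theta$. The kernel of the character $\kappa$ is the diagonal subgroup. Hence
$$
\Ind\,\Res\,\PP\cong\bigoplus_{j=0}^2\PP\ot\kappa^j\cong\PP^{\oplus3},\qquad
\End(\Res\,\PP)\cong\bigoplus_{j=0}^2\Hom(\PP,\PP\ot\kappa^j).
$$
The last algebra is $\ZZ/3$-graded, its components are one-dimensional, and it has an invertible element of degree $1$. So it is isomorphic to $\CC^3$, and $\Res\,\PP$ is a sum of three nonzero objects. Let $\KK$ be one of them. The Krull--Schmidt theorem gives $\Ind\,\KK\cong\PP$. In the same way $\PP^{-1}\cong\Ind\,\KK'$ for some $\KK'$.

Now $\Ind(\KK\circ\KK')$ is the unit kernel. After forgetting the linearizations, this says that the sum of the three translates of $\KK\circ\KK'$ under $1\times G$ is the sum of the structure sheaves of the three graphs. These sheaves are indecomposable, so $\KK\circ\KK'$ is one of them. The same holds for $\KK'\circ\KK$. Thus the underlying kernel of $\KK$ is invertible.
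\end{proof}

\begin{Lemma}\label{cent}
The map $Z\to\td U$ is surjective, and its kernel is $(X\times\widehat X)^G\cong(\ZZ/3)^4$.
\end{Lemma}
\begin{proof}
The image of $g$ in $U$ is the central matrix $\zeta I_4$. So by \eqref{orlov}, for any autoequivalence $F$ we have $FgF^{-1}=[n]\,y\,g$ with $n\in\ZZ$ and $y\in X\times\widehat X$. Taking cubes shows that $n=0$. The endomorphism $1-\zeta$ of $X\times\widehat X$ is an isogeny, so we can choose $s\in X\times\widehat X$ with $s-\zeta s=-y$. Then $sF$ commutes with $g$, which proves surjectivity. The kernel consists of the elements of $X\times\widehat X\cong E^4$ fixed by $\zeta$, and $E$ has three such elements.
\end{proof}

\begin{proof}[Proof of part 1 of Theorem \ref{main}]
By \eqref{forget} and Lemma \ref{cent}, the homomorphism $\widehat Z\to\td U$ is surjective and its kernel $N$ has order $3\cdot3^4$. The subgroup $G\subset\widehat Z$ maps isomorphically onto $\sh{\zeta I_4}\subset U$, so it meets $N$ trivially. By Lemma \ref{lift} we have $\TP(\Lambda)=\widehat Z/G$, and we obtain an exact sequence
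\begin{equation}\label{exact}
1\to N\to\TP(\Lambda)\to\td U/G\to1.
\end{equation}
The group $\td U/G$ is a central extension of $\Gamma$ by the group generated by the shift. The shift is central in $\TP(\Lambda)$ and has infinite order. So the kernel of $\TP(\Lambda)\to\Gamma$ is $\ZZ\times N$.
\end{proof}

Observe that $-\ot\theta$ lies in $N$. Observe also that $\TP(\Lambda)$ is countable, so the algebraic group $\Out(\Lambda)$ is finite.

\subsection{The shift and subgroups of finite index}\label{shift}

The matrices in $U$ with entries in $\ZZ$ form the group $\Sp_4(\ZZ)$. Let $\Sigma\subset\td U$ be its preimage.

\begin{Lemma}\label{nolength}
Let $R$ be an abelian group without elements of order $2$. Then every homomorphism $\lambda:\Sigma\to R$ vanishes on the shift.
\end{Lemma}
\begin{proof}
Let $C_1=0\times E$ and $C_2=E\times0$, and let $C_+$ and $C_-$ be the diagonal and the antidiagonal. The Hermitian matrices of these four curves have entries in $\ZZ$, so the corresponding elements $t_C$ lie in $\Sigma$. The group $\Sigma$ also contains $\FF$ and the group $\GL_2(\ZZ)$ of automorphisms of $X$.

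The four curves lie in one $\GL_2(\ZZ)$-orbit, so $\lambda$ takes the same value $d$ on the four elements $t_C$. The divisor $C_++C_-$ is numerically equivalent to $2C_1+2C_2$. Hence $2d=4d$, so $d=0$ and $\lambda(t_\Theta)=0$.

Put $s=\lambda([1])$. Since $\lambda$ vanishes on $(-1)^*$, the relations \eqref{mukai} give $2\lambda(\FF)=-2s$ and $3\lambda(\FF)=-2s$. Therefore $\lambda(\FF)=0$ and $s=0$.
\end{proof}

\begin{Lemma}\label{residual}
There is an integer $c$, not divisible by $3$, such that $[c]$ lies in every subgroup of finite index in $\td U$.
\end{Lemma}
\begin{proof}
It suffices to prove this for $\Sigma$ in place of $\td U$. Let $\alpha,\beta\in H^2(\Sp_4(\ZZ),\ZZ)$ be the classes of the central extensions $\Sigma$ and $\Delta$. By (H) there is a class $\gamma$ such that $\alpha-k\gamma$ and $\beta-j\gamma$ are killed by $2$, for some integers $k$ and $j$.

If $3$ divided $k$, then the image of $\alpha$ in $H^2(\Sp_4(\ZZ),\ZZ/3)$ would be zero. There would then be a homomorphism $\Sigma\to\ZZ/3$ taking $[1]$ to $1$, contrary to Lemma \ref{nolength}. So $3\nmid k$. If $j$ were zero, then $\Delta$ would embed in $\ZZ\times\Sp_4(\ZZ)$, contrary to (D). So $j\neq0$.

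Let $P$ be the central extension of $\Sp_4(\ZZ)$ by $\ZZ$ with class $2j\alpha=2k\beta$. Both $\Sigma$ and $\Delta$ embed in $P$ with finite index. On the central subgroups $\ZZ$ these embeddings are the multiplications by $2j$ and by $2k$ respectively.

Let $H\subset\Sigma$ be a subgroup of finite index. Then $H\cap\Delta$ has finite index in $\Delta$. By (D), the group $H$ contains the element $4k\in\ZZ\subset P$. So it contains $2j\cdot4k$, which is the image of $[4k]\in\Sigma$. We take $c=4k$.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem \ref{main}]
The groups $\td U$ and $\TP(\Lambda)$ are finitely presented, being extensions of finitely presented groups.

By Lemma \ref{nolength}, every homomorphism $\td U\to\QQ$ factors through $U$. It is therefore zero, since $U$ has property (T). So the abelianization of $\td U$ is finite, and $\td U$ has property (T) by (S). By \eqref{exact}, the group $\TP(\Lambda)$ has property (T) too.

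Let $H\subset\TP(\Lambda)$ be a subgroup of finite index. By \eqref{exact} and Lemma \ref{residual},
\begin{equation}\label{contains}
[c]\,y\in H\quad\mbox{for some }y\in N.
\end{equation}
Hence $[3^5c]\in H$, and $\TP(\Lambda)$ is not residually finite. Finitely generated linear groups are residually finite by Malcev's theorem, so $\TP(\Lambda)$ is not linear.
\end{proof}

\subsection{Graded autoequivalences of a trivial extension}\label{graded}

In this section and the next one, $\Lambda$ is any algebra of finite global dimension with centre $\CC$. Let $A=\Lambda\oplus D\Lambda$ be its trivial extension, graded by putting $\Lambda$ in degree $0$ and $D\Lambda$ in degree $1$. This is a connected nonsimple symmetric algebra.

The grading gives a homomorphism $\CC^*\to\Out(A)$. The degree $1$ part of $\HH_0(A)=A/[A,A]$ is $D\Lambda/[\Lambda,D\Lambda]$, which is dual to the centre of $\Lambda$ and hence is a line. An element $t\in\CC^*$ acts on this line by $t$. So the homomorphism is injective, and we denote its image by $\TT$.

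Let $\SSS$ be the stable category of graded $A$-modules. Regarding $\Lambda$-modules as $A$-modules concentrated in degree $0$ gives Happel's equivalence $\Db(\Lambda)\simeq\SSS$ \cite{Happel}, and we identify these two categories. Choose the direction of the grading shift so that $DA\cong A\sh1$ as graded bimodules. Then the Serre functor of $\SSS$ is $\sh1[-1]$, so
\begin{equation}\label{happel}
\sh1\cong S[1].
\end{equation}

Let $\PP_0$ be the thick subcategory generated by $A$ in the derived category of graded $A$-modules. Let $\GG$ be the group of isomorphism classes of invertible complexes $L$ of graded $A$-bimodules such that $-\ot_AL$ maps $\PP_0$ onto itself. Since the bimodule $A$ is indecomposable, its gradings are the shifts $A\sh n$. These do not preserve $\PP_0$ for $n\ne0$. So forgetting the grading embeds $\GG$ in $\TP(A)$.

The part of internal degree $0$ of $L\in\GG$ is a complex $L_0$ of $\Lambda$-bimodules. The multiplication map
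\begin{equation}\label{induced}
L_0\ot_\Lambda A\to L
\end{equation}
is a quasi-isomorphism of complexes of graded $\Lambda$-$A$-bimodules, because the analogous map is a quasi-isomorphism for every object of $\PP_0$. It follows that $L\mapsto L_0$ is a homomorphism $\GG\to\TP(\Lambda)$.

\begin{Lemma}\label{split}
This homomorphism is surjective with kernel $\TT$. It has a section $\iota$ such that $\GG=\TT\times\iota(\TP(\Lambda))$.
\end{Lemma}
\begin{proof}
If $L_0\cong\Lambda$, then \eqref{induced} shows that $L$ is given by a graded automorphism of $A$ which is the identity on $\Lambda$. Such an automorphism acts on $D\Lambda$ by a bimodule automorphism, that is, by a scalar. So the kernel is $\TT$.

Surjectivity is Rickard's construction of derived equivalences between trivial extensions \cite{Rickard}, which we recall in graded form. Represent $K\in\TP(\Lambda)$ by a bounded complex of bimodules which are projective on both sides. Put $K'=K\ot_\Lambda A$, and let $\mathcal E$ be the graded dg algebra of endomorphisms of $K'$ over $A$. Then
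$$
\mathcal E=\Hom^\bullet_\Lambda(K,K)\oplus\Hom^\bullet_\Lambda(K,K\ot_\Lambda D\Lambda).
$$
Since $K$ commutes with $D\Lambda$, the cohomology of $\mathcal E$ is $\Lambda\oplus D\Lambda$, concentrated in cohomological degree $0$. As a graded algebra it is isomorphic to $A$, by an isomorphism which is the identity on $\Lambda$.

The left action of $\Lambda$ on $K$ gives a map from $\Lambda$ to the truncation $\tau_{\le0}\mathcal E$, and $\tau_{\le0}\mathcal E\to A$ is a quasi-isomorphism. So $L=A\ot_{\tau_{\le0}\mathcal E}K'$ is a complex of graded $A$-bimodules which is isomorphic to $K'$ in the derived category of graded $\Lambda$-$A$-bimodules. The complex $K'$ generates $\PP_0$ and is tilting. Hence $L\in\GG$ and $L_0\cong K$.

Finally, $\GG$ acts on the graded space $\HH_0(A)$, by the derived invariance of Hochschild homology. Its action on the degree $1$ line is a character of $\GG$, which restricts to an isomorphism $\TT\to\CC^*$. So $\GG$ is the direct product of $\TT$ and the kernel of this character.
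\end{proof}

\begin{Lemma}\label{functor}
For $L\in\GG$, the autoequivalence of $\SSS=\Db(\Lambda)$ induced by $L$ is isomorphic to $-\ot_\Lambda L_0$.
\end{Lemma}
\begin{proof}
Let $W$ be a bounded complex of $\Lambda$-modules, regarded as a complex of $A$-modules of internal degree $0$. By \eqref{induced} applied to $L^{-1}$, the part of internal degree $n$ of $W\ot_AL\cong\RHom_A(L^{-1},W)$ is acyclic for $n\ne0$. For $n=0$ it is naturally isomorphic to $\RHom_\Lambda((L^{-1})_0,W)\cong W\ot_\Lambda L_0$. Truncation by the internal degree now gives the required natural isomorphism.
\end{proof}

\subsection{The stable Picard group of a trivial extension}\label{stable}

Let $\SP^\ZZ(A)$ be the group of graded bimodules which induce stable autoequivalences of Morita type, taken up to graded projective summands. It acts on $\SSS$. The kernel of the map $\SP^\ZZ(A)\to\SP(A)$ is generated by $A\sh1$. We call an element of $\SP(A)$ {\it gradable} if it lies in the image of this map.

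\begin{Lemma}\label{gradedstable}
The natural homomorphism $\GG\to\SP^\ZZ(A)$ is an isomorphism. Under it, $A\sh1$ corresponds to an element of $\TT\cdot\iota(S[1])$.
\end{Lemma}
\begin{proof}
If $L$ is in the kernel, then $L_0\cong\Lambda$ by Lemma \ref{functor}. So $L\in\TT$, and $L$ is trivial because $\Out(A)$ embeds in $\SP(A)$.

Let $M\in\SP^\ZZ(A)$, and let $\Psi$ be the induced autoequivalence of $\Db(\Lambda)$. The complex $\Psi(\Lambda)$ is tilting, and $\Psi$ identifies its endomorphism algebra with $\Lambda$. So there is $K\in\TP(\Lambda)$ such that $\Psi(P)\cong P\ot_\Lambda K$ for every projective $\Lambda$-module $P$. After multiplying $M$ by $\iota(K)^{-1}$, we may assume by Lemma \ref{functor} that $\Psi$ fixes every projective $\Lambda$-module up to isomorphism. Then $\Psi$ also fixes every simple $\Lambda$-module, since a simple module is determined in $\Db(\Lambda)$ by the morphisms to it from the shifts of projective modules.

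Take the indecomposable representative of $M$, which is again graded. By (L) it is an invertible bimodule. It fixes the simple graded $A$-modules of degree $0$, and hence their projective covers. So it belongs to $\GG$, and surjectivity follows.

The last assertion is a consequence of \eqref{happel} and Lemma \ref{functor}.
\end{proof}

\begin{Lemma}\label{torus}
Suppose that $\Out(\Lambda)$ is finite. Then the gradable elements of $\Out^0(A)$ are exactly the elements of $\TT$, and $\TT$ is a maximal torus of $\Out^0(A)$.
\end{Lemma}
\begin{proof}
By Lemma \ref{gradable}, applied to bimodules, the gradable elements of $\Out^0(A)$ form the centralizer $H$ of $\TT$ in $\Out^0(A)$. The centralizer of a torus in a connected linear algebraic group is connected, so $H$ is connected.

Let $\sigma\in H$, and choose a grading on the corresponding invertible bimodule. Let $P_i=e_iA$ be the indecomposable summands of $A$. Since $\sigma\in\Out^0(A)$, it takes each $P_i$ to $P_i\sh{n_i}$ for some $n_i$. It also preserves the graded dimensions of the spaces of morphisms between the $P_i$. Hence $n_i=n_j$ whenever $e_iAe_j\ne0$, and all the $n_i$ are equal because $A$ is connected.

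After shifting the grading we have $\sigma\in\GG$, and $\sigma_0$ is an invertible $\Lambda$-bimodule. So $H\subset\TT\times\iota(\Out(\Lambda))$. Thus $\TT$ has finite index in the connected group $H$, which gives $H=\TT$. A torus equal to its own centralizer is maximal.
\end{proof}

\begin{theorem}\label{triv}
Let $\Lambda$ be an algebra of finite global dimension with centre $\CC$ and with finite group $\Out(\Lambda)$, and let $A$ be its trivial extension. Then $\iota$ embeds $\TP(\Lambda)$ in $\TP(A)/\Out^0(A)$ and induces an isomorphism
$$
\TP(\Lambda)/\sh{S[1]}\;\cong\;\SP(A)/\Out^0(A).
$$
In particular, the map $\TP(A)\to\SP(A)$ is surjective.
\end{theorem}
\begin{proof}
Suppose that $\iota(K)$ lies in $\Out^0(A)\subset\TP(A)$. It is gradable, so it lies in $\TT$ by Lemma \ref{torus}. Then $K$ is trivial by Lemma \ref{split}. This proves the first assertion.

Let $M\in\SP(A)$. By (R) and Lemma \ref{torus}, the subgroup $M\TT M^{-1}$ is a maximal torus of $\Out^0(A)$. Maximal tori are conjugate. So after multiplying $M$ by an element of $\Out^0(A)$, we may assume that $M$ normalizes $\TT$. It then acts on $\TT$ by $t\mapsto t^\varepsilon$ with $\varepsilon=\pm1$.

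Take the indecomposable representative of $M$, and apply Lemma \ref{gradable} to the enveloping algebra of $A$. We find that $M$ can be graded as a bimodule, provided that the grading of one of the two copies of $A$ is multiplied by $\varepsilon$. Consequently $M$ induces a triangle autoequivalence $\Psi$ of $\SSS$ with $\Psi\sh1\cong\sh{\varepsilon}\Psi$. On the other hand, $\Psi$ commutes with $[1]$ and with the Serre functor, and hence with $\sh1$ by \eqref{happel}. The functor $\sh2$ does not fix any simple graded module, so $\varepsilon=1$.

Thus $M$ is gradable. By Lemmas \ref{split} and \ref{gradedstable}, the homomorphism
$$\TP(\Lambda)\to\SP(A)/\Out^0(A)$$
induced by $\iota$ is surjective. Its kernel contains $S[1]$ by Lemma \ref{gradedstable}.

Conversely, let $K$ be in the kernel. The image of $\iota(K)$ in $\SP(A)$ is a gradable element of $\Out^0(A)$, so it lies in $\TT$ by Lemma \ref{torus}. Hence in $\SP^\ZZ(A)$ we have $\iota(K)\in\TT\cdot A\sh n$ for some $n$. By Lemma \ref{gradedstable} this means that $K=(S[1])^n$.

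The last assertion follows, since $\Out^0(A)$ and the image of $\iota$ both lie in $\TP(A)$.
\end{proof}

\subsection{The periodic symmetric algebra}\label{end}

\begin{proof}[Proof of part 3 of Theorem \ref{main}]
We return to the algebra $\Lambda$ of Section \ref{alg}. It has centre $\CC$ and $\Out(\Lambda)$ is finite, so Theorem \ref{triv} applies to it. This gives the embedding of $\TP(\Lambda)$ and the surjectivity of $\TP(A)\to\SP(A)$.

By \eqref{serre} we have $S^3=[6]$, so $\Lambda$ is fractionally Calabi--Yau. Chan, Darp\"o, Iyama and Marczinzik proved that the trivial extension of a fractionally Calabi--Yau algebra of finite global dimension is periodic \cite{CDIM}. Hence $A$ is periodic.

Put $Q=\SP(A)/\Out^0(A)$. By Theorem \ref{triv} and \eqref{serre}, the group $Q$ is the quotient of $\TP(\Lambda)$ by the central element $(3,\theta)\in\ZZ\times N$. So $Q$ has property (T), and it maps onto $\Gamma$ with kernel $(\ZZ\times N)/\sh{(3,\theta)}$. This kernel has order $3\cdot3^5$.

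Finally, consider a subgroup of finite index in $Q$. By \eqref{contains}, its preimage in $\TP(\Lambda)$ contains an element $(c,y)\in\ZZ\times N$. The image of this element in $Q$ has finite order, and it is nontrivial because $3\nmid c$. Therefore $Q$ is not virtually torsion-free.
\end{proof}

\end{document}
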